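\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Problem}{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of an Erd\H{o}s--Ko--Rado-type theorem\\ for hypergraph matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider families of $k$-matchings of a complete $r$-partite $r$-uniform hypergraph in which every two members have at least $t$ edges in common. Starting from a theorem of Keller, Lifshitz, Minzer and Sheinfeld on permutations, Zhao, Feng, Wang and Zhang proved that the largest such families are exactly the $t$-stars, provided that the second smallest part has size at least a threshold of order $(t+1)^t$. We give a short proof from the same starting point and lower this threshold to order $2^t$. One double count over the permutations of the largest part yields the bound and the extremal families for all $r\geq2$. The same count shows that it suffices for a single part to have size at least $Ct$, where $C$ is an absolute constant.
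\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom{[n]}{k}$ be the family of $k$-subsets of $[n]$. A family of sets is \emph{$t$-intersecting} if every two of its members, distinct or not, have at least $t$ common elements. Erd\H{o}s, Ko and Rado \cite{EKR} proved that a $t$-intersecting subfamily of $\binom{[n]}{k}$ has at most $\binom{n-t}{k-t}$ members when $n$ is large. By the work of Frankl \cite{Frankl} and Wilson \cite{Wilson}, this holds as soon as $n\geq(t+1)(k-t+1)$.

We study the analogous question for matchings. Let $1\leq t\leq k\leq n_1\leq\dots\leq n_r$. The edges of the complete $r$-partite $r$-uniform hypergraph with parts of sizes $n_1,\dots,n_r$ are identified with the tuples in $[n_1]\times\dots\times[n_r]$. A \emph{$k$-matching} is a set of $k$ edges, any two of which differ in every coordinate, and $\M_k(n_1,\dots,n_r)$ denotes the family of all $k$-matchings. A \emph{$t$-star} consists of all $k$-matchings that contain a given $t$-matching. It is $t$-intersecting, and its size is
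\[
s(n_1,\dots,n_r):=((k-t)!)^{r-1}\prod_{i=1}^{r}\binom{n_i-t}{k-t}.
\]
Mammoliti \cite{Mammoliti} initiated the study of the following question for general $r$.

\begin{Problem}
Which $t$-intersecting subfamilies of $\M_k(n_1,\dots,n_r)$ are largest?
\end{Problem}

For $r=1$ this is the original question, since $\M_k(n_1)=\binom{[n_1]}{k}$. For $r=2$ and $k=n_1=n_2=n$, the matchings are the elements of the symmetric group $S_n$, and a family is $t$-intersecting when every two of its permutations agree on at least $t$ points. The case $t=1$ was settled in \cite{FD,CK,LM}. Ellis, Friedgut and Pilpel \cite{EFP} proved the bound $(n-t)!$ for $n$ large in terms of $t$, and Keller, Lifshitz, Minzer and Sheinfeld reached the linear range.

\begin{Theorem}[{\cite[Theorem 1]{KLMS}}]\label{thm:KLMS}
There is a constant $C_0>0$ with the following property. Let $1\leq t\leq n$ and $n\geq C_0t$, and let $\G\subseteq S_n$ be $t$-intersecting. Then
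\begin{enumerate}
\item[\rm(1)] $|\G|\leq(n-t)!$;
\item[\rm(2)] if $|\G|\geq\frac34(n-t)!$, then all members of $\G$ agree on some $t$-subset of $[n]$.
\end{enumerate}
\end{Theorem}

Throughout, $C_0$ is an arbitrary constant with this property. Wen and Lv \cite{WL} have shown that one may take $C_0=400$.

The other cases with $r=2$ include injections \cite{BH}, partial permutations \cite{KL,Borg} and generalized permutations \cite{BM}. For general $r\geq2$, Mammoliti \cite{Mammoliti} proved that the $t$-stars are the only largest families if $t=1$, or if $n_2$ is large in terms of $k$ and $t$. Zhao, Feng, Wang and Zhang used Theorem \ref{thm:KLMS} to remove the dependence on $k$.

\begin{Theorem}[{\cite[Theorem 1.7]{ZFWZ}}]\label{thm:ZFWZ}
Let $r\geq2$ and $1\leq t\leq k\leq n_1\leq\dots\leq n_r$, and let $\F\subseteq\M_k(n_1,\dots,n_r)$ be $t$-intersecting. If
$n_2\geq\max\{C_0(t+1),\,t+4((t+1)^t-1)\}$,
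then $|\F|\leq s(n_1,\dots,n_r)$, with equality exactly for the $t$-stars.
\end{Theorem}

Our main purpose is to give a short proof of this theorem. We prove the following form, which contains it because $2^t\leq(t+1)^t$.

\begin{Theorem}\label{thm:main}
Let $r\geq2$ and $1\leq t\leq k\leq n_1\leq\dots\leq n_r$, and let $\F\subseteq\M_k(n_1,\dots,n_r)$ be $t$-intersecting. If
\[
n_2\geq\max\{C_0(t+1),\ t+4(2^t-1)\},
\]
then $|\F|\leq s(n_1,\dots,n_r)$, with equality exactly for the $t$-stars.
\end{Theorem}

Changing one estimate in the proof gives a threshold that is linear in $t$ and concerns only the largest part.

\begin{Theorem}\label{thm:linear}
Let $r\geq2$ and $1\leq t\leq k\leq n_1\leq\dots\leq n_r$, and let $\F\subseteq\M_k(n_1,\dots,n_r)$ be $t$-intersecting. If
\[
n_r\geq\max\{C_0(2t+1),\ 20t\},
\]
then $|\F|\leq s(n_1,\dots,n_r)$, with equality exactly for the $t$-stars.
\end{Theorem}

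The proof in \cite{ZFWZ} passes from permutations to injections, then to $r=2$, and then to $r\geq3$. It uses $t$-covering numbers and Wilson's theorem in the middle stage. Each stage has its own analysis of equality, based on matchings constructed with Hall's theorem. In the last stage, as in \cite{Mammoliti}, the first $r-1$ coordinates are fixed and the last one varies, and the centers of the resulting stars must then be shown to be compatible.

We group the matchings in the opposite way: we fix a permutation that determines the last coordinate from the first, and let the first $r-1$ coordinates vary. If two such permutations agree on exactly $t$ points, then all matchings in the two groups contain the same $t$ edges. This one observation bounds the groups and also identifies their centers, for every $r$. The three stages and their equality cases thus become one argument.

Several ingredients come from earlier work. The count over extensions, the exceptional $(t+1)$-intersecting family, and the use of derangements against the constant $\frac34$ are adapted from the case $r=2$ in \cite[Section 3]{ZFWZ}. The projections onto the first and last coordinates and onto the first $r-1$ coordinates appear in \cite[Section 2]{Mammoliti}, as does the use of projections meeting in exactly $t$ edges. Our proofs quote only two results: Theorem \ref{thm:KLMS}, which defines the constant in the statement of Theorem \ref{thm:ZFWZ}, and Katona's shadow theorem \cite{Katona}.

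Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:linear} proves Theorem \ref{thm:linear}, and Section \ref{sec:remarks} closes with two remarks.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $r\geq2$, and let $\F\subseteq\M_k(n_1,\dots,n_r)$ be $t$-intersecting. Put $n=n_r$ and $N=s(n_1,\dots,n_{r-1})$. Since $[n_1]\subseteq[n]$, for $\sigma\in S_n$ we can define
\[
\F_\sigma=\{F\in\F:\ x_r=\sigma(x_1)\text{ for all }(x_1,\dots,x_r)\in F\},
\qquad
\G=\{\sigma\in S_n:\ \F_\sigma\neq\varnothing\}.
\]
Deleting the last coordinate identifies $\F_\sigma$ with a $t$-intersecting subfamily of $\M_k(n_1,\dots,n_{r-1})$, because $\sigma$ recovers that coordinate. In particular, any $t$ given edges are contained in at most $N$ members of $\F_\sigma$.

A $k$-matching prescribes $k$ values of $\sigma$, so each member of $\F$ lies in exactly $(n-k)!$ of the families $\F_\sigma$. Also $s(n_1,\dots,n_r)=N(n-t)!/(n-k)!$. Therefore the inequality $|\F|\geq s(n_1,\dots,n_r)$ is equivalent to
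\begin{equation}\label{eq:large}
\sum_{\sigma\in\G}|\F_\sigma|\geq N(n-t)!.
\end{equation}
Our task is to show that \eqref{eq:large} forces $\F$ to be a $t$-star. For a matching $F$ and $X\subseteq[n]$, let $F[X]$ be the set of edges of $F$ whose first coordinate lies in $X$. Note that $|F[X]|\leq|X|$.

\begin{Lemma}\label{lem:agree}
Let $\sigma,\pi\in\G$ and $X=\{x\in[n]:\sigma(x)=\pi(x)\}$. Then
\begin{enumerate}
\item[\rm(1)] $|X|\geq t$ and $|\F_\sigma|\leq\binom{|X|}{t}N$;
\item[\rm(2)] if $|X|=t$, then $F[X]$ is the same set of $t$ edges for all $F\in\F_\sigma\cup\F_\pi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take any $F\in\F_\sigma$ and $F'\in\F_\pi$. A common edge of $F$ and $F'$ satisfies $\sigma(x_1)=x_r=\pi(x_1)$, so
\[
|F[X]\cap F'[X]|=|F\cap F'|\geq t.
\]
Hence $|X|\geq t$. If $|X|=t$, then $F[X]$ and $F'[X]$ are equal and have $t$ edges, which gives (2). In general, keeping $F'$ fixed, we see that every member of $\F_\sigma$ contains a $t$-subset of $F'[X]$. There are at most $\binom{|X|}{t}$ such subsets, which gives (1).
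\end{proof}

Call two permutations \emph{partners} if they agree on exactly $t$ points, and let $\HH$ be the set of members of $\G$ that have no partner in $\G$. By Lemma \ref{lem:agree}(1), $\G$ is $t$-intersecting, $\HH$ is $(t+1)$-intersecting, and
\begin{equation}\label{eq:light}
|\F_\sigma|\leq N\qquad\text{for all }\sigma\in\G\setminus\HH.
\end{equation}

\begin{Lemma}\label{lem:star}
Let $n\geq\max\{C_0t,\,t+4\}$. If \eqref{eq:large} holds and $|\G|\geq\frac34(n-t)!$, then $\F$ is a $t$-star.
\end{Lemma}

\begin{proof}
By Theorem \ref{thm:KLMS}(2), the members of $\G$ agree on a $t$-set $X$. Let $\PP\supseteq\G$ be the set of all $(n-t)!$ permutations that take these values on $X$, and let $Y=[n]\setminus X$. Regard $\Sym(Y)$ as the subgroup of $S_n$ fixing $X$ pointwise, so that $\PP=\sigma\Sym(Y)$ for each $\sigma\in\PP$. The partners of $\sigma$ in $\PP$ are the permutations $\sigma\delta$ with $\delta$ a derangement of $Y$. Their number is
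\[
(n-t)!\sum_{i=0}^{n-t}\frac{(-1)^i}{i!}\geq\frac13(n-t)!>|\PP\setminus\G|,
\]
so one of them lies in $\G$. Thus $\HH=\varnothing$, and \eqref{eq:large} and \eqref{eq:light} give $\G=\PP$.

By Lemma \ref{lem:agree}(2), for each $\sigma\in\PP$ there is a set $T_\sigma$ of $t$ edges such that $F[X]=T_\sigma$ for all $F\in\F_\sigma$, and $T_\sigma=T_\pi$ whenever $\sigma,\pi\in\PP$ are partners. Let $\tau=(y\ z)$ be a transposition in $\Sym(Y)$. As $|Y|\geq4$, there is a cycle $\delta$ through all of $Y$ in which $y$ and $z$ are not neighbors. At every point of $Y$, this cycle differs from both the identity and $\tau$. So $\sigma\delta$ is a partner of both $\sigma$ and $\sigma\tau$, and $T_\sigma=T_{\sigma\tau}$. The transpositions generate $\Sym(Y)$, so all the sets $T_\sigma$ coincide. Hence $\F$ is contained in a $t$-star, and by \eqref{eq:large} it is the whole $t$-star.
\end{proof}

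To bound $|\F_\sigma|$ for $\sigma\in\HH$ when $r=2$, we use Katona's shadow theorem \cite{Katona}: if $\A$ is a $t$-intersecting family of $k$-sets, then at least $|\A|$ sets of size $k-t$ are contained in some member of $\A$.

\begin{Lemma}\label{lem:sets}
If $1\leq t\leq k\leq m$ and $\A\subseteq\binom{[m]}{k}$ is $t$-intersecting, then $|\A|\leq2^t\binom{m-t}{k-t}$.
\end{Lemma}

\begin{proof}
Put $a=k-t$ and $b=m-k$. By Katona's theorem,
\[
|\A|\leq\min\left\{\binom{m}{k},\binom{m}{k-t}\right\}
=\binom{m-t}{k-t}\prod_{i=1}^{t}\frac{a+b+i}{\max\{a,b\}+i},
\]
and each factor of the product is at most $2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We argue by induction on $r$, and assume \eqref{eq:large}. Each $\F_\sigma$ is a copy of a $t$-intersecting subfamily of $\M_k(n_1,\dots,n_{r-1})$, so $|\F_\sigma|\leq2^tN$. For $r=2$ this is Lemma \ref{lem:sets}, and for $r\geq3$ the induction hypothesis even gives $|\F_\sigma|\leq N$. Since $\HH$ is $(t+1)$-intersecting and $n\geq C_0(t+1)$, Theorem \ref{thm:KLMS}(1) gives $|\HH|\leq(n-t-1)!$. From \eqref{eq:large}, \eqref{eq:light} and $n-t\geq4(2^t-1)$ we obtain
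\[
(n-t)!\leq|\G|+(2^t-1)|\HH|\leq|\G|+\tfrac14(n-t)!.
\]
By Lemma \ref{lem:star}, $\F$ is a $t$-star.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

We keep the notation of Section \ref{sec:main}. This time we bound every $\F_\sigma$ by Lemma \ref{lem:agree}(1), so neither Katona's theorem nor induction is needed.

\begin{proof}[\bf Proof of Theorem \ref{thm:linear}]
Assume \eqref{eq:large}. For $\sigma\in\G$, let $t+d(\sigma)$ be the least number of points on which $\sigma$ agrees with a member of $\G$. Then $|\F_\sigma|\leq\binom{t+d(\sigma)}{t}N$ by Lemma \ref{lem:agree}(1). The family $\HH_j=\{\sigma\in\G:d(\sigma)\geq j\}$ is $(t+j)$-intersecting, and $\HH_1=\HH$. As $n\geq C_0(2t+1)$, Theorem \ref{thm:KLMS}(1) gives
\[
|\HH_j|\leq(n-t-j)!\leq\frac{(n-t)!}{(n-2t)^j}\qquad\text{for }1\leq j\leq t+1.
\]
If $d(\sigma)=j\leq t$, we use $\binom{t+j}{t}\leq(t+1)^j$. If $d(\sigma)\geq t+1$, we use $\binom{t+d(\sigma)}{t}\leq\binom{n}{t}\leq n^t/t!$. The assumption $n\geq20t$ gives $n-2t\geq9(t+1)\geq18$ and $n/(n-2t)\leq10/9$. Therefore
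\begin{align*}
\frac{1}{N(n-t)!}\sum_{\sigma\in\HH}|\F_\sigma|
&\leq\sum_{j=1}^{t}\left(\frac{t+1}{n-2t}\right)^{j}+\frac{n^t}{t!\,(n-2t)^{t+1}}\\
&\leq\sum_{j\geq1}9^{-j}+\frac{1}{18}\cdot\frac{(10/9)^t}{t!}
\leq\frac18+\frac{1}{18}\cdot\frac{10}{9}<\frac14.
\end{align*}
Together with \eqref{eq:large} and \eqref{eq:light}, this yields $|\G|\geq\frac34(n-t)!$. By Lemma \ref{lem:star}, $\F$ is a $t$-star.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For injections, that is, for $r=2$ and $k=n_1$, the same argument recovers the threshold $n\geq C_0t$ of \cite[Theorem 1.4]{ZFWZ}. Here $N=1$ and $|\F_\sigma|\leq1$, so \eqref{eq:large} and Theorem \ref{thm:KLMS} show that $\G$ consists of all permutations with prescribed values on a $t$-set $X$. If $n\geq t+2$, then every $\sigma\in\G$ has a partner in $\G$. By Lemma \ref{lem:agree}(2), every member of $\F$ then contains the $t$ edges $(x,\sigma(x))$ with $x\in X$, and these do not depend on $\sigma$. If $n\leq t+1$, then $|\F|=1$ and the $t$-stars are exactly the families with one member.

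With the value $C_0=400$ from \cite{WL}, Theorem \ref{thm:linear} applies whenever some part has at least $400(2t+1)$ vertices. The linear order of this threshold is best possible, by a standard example (see \cite[Section 1.1]{KLMS}). For $n=2t$ and $t\geq4$, the permutations of $[n]$ that fix at least $t+1$ points of $[t+2]$ form a $t$-intersecting family of size $(t^2-3)(t-2)!$, which exceeds $(n-t)!$. We do not know whether $n_r>2t$ already suffices in Theorem \ref{thm:linear}.

\end{document}
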